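\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{The Ramsey Density of a Tree $T$ is $\sigma(T)\,r+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey density $m^*(F,r)$, introduced by R\"odl and Ruci\'nski, is the infimum of $\max_{H\subseteq G}e(H)/v(H)$ over all graphs $G$ in which every $r$-colouring of the edges has a monochromatic copy of $F$. For the path $P_\ell$ with $\ell\ge3$ edges, M\"utze and Peter placed it between roughly $r/2$ and $(1-1/\ceil{\ell/2})r$, which left the leading constant open for all $\ell\geq5$.

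We show that their upper bound is correct up to an additive $1+o(1)$ as $r\to\infty$, and we determine $m^*(P_\ell,r)$ up to $o(1)$ when $\ceil{\ell/2}$ divides $r$. More generally, every tree $T$ satisfies $m^*(T,r)=\sigma(T)r+O(1)$ for an explicit rational number $\sigma(T)$. As a by-product we find, up to an additive constant, how many forests of a given diameter are needed to decompose a graph of given arboricity.
\end{abstract}

\section{Introduction}

All graphs are simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $P_\ell$ for the path with $\ell$ edges. Logarithms are natural. A graph $G$ is \textit{$(F,r)$-Ramsey} if every colouring of its edges with $r$ colours contains a monochromatic copy of $F$. Large complete graphs have this property, and R\"odl and Ruci\'nski \cite{RR} asked how sparse a graph with this property can be. They defined the \textit{Ramsey density}
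\[
m^*(F,r)=\inf\{m(G): G\text{ is finite and $(F,r)$-Ramsey}\},\qquad\text{where } m(G)=\max_{H\subseteq G}\frac{e(H)}{v(H)}.
\]
Kurek and Ruci\'nski \cite{KR} showed that when $F$ is a clique, the infimum is attained by a complete graph. M\"utze and Peter \cite{MP} determined $m^*(F,r)$ up to an additive constant for even cycles and for sufficiently unbalanced complete bipartite graphs.

One might expect trees to be easier. Stars are trivial, since a large star is Ramsey for a small one. But already for paths the known bounds are far apart:

\begin{thm}[\cite{MP}]\label{thm:MP}
For all $\ell\ge3$ and $r\ge2$,
\[
\floor{r/2}-\tfrac12< m^*(P_\ell,r)<\big\lfloor(1-1/\ceil{\ell/2})r\big\rfloor+1 .
\]
\end{thm}

The leading terms agree only for $\ell\in\{3,4\}$, and their ratio tends to $2$ as $\ell$ grows. The lower bound comes from splitting a sparse graph into forests by Nash-Williams' Theorem \cite{NW}, and each forest into two star forests. To do better one needs decompositions into deeper trees of bounded diameter. These were studied by Merker and Postle, who write $\Upsilon_D(G)$ for the least number of forests with components of diameter at most $D$ into which $G$ decomposes.

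\begin{thm}[\cite{MerkerPostle}]
If $G$ has arboricity at most $3$, then $\Upsilon_{18}(G)\le4$.
\end{thm}

This implies $m^*(P_\ell,r)\ge 3r/4-O(1)$ for $\ell\ge19$. Harris, Su and Vu \cite{HSV} decompose graphs of arboricity $a$ into $(1+\varepsilon)a$ forests of diameter $O(1/\varepsilon)$, but they need $a$ to be large in terms of the maximum degree. Sparse Ramsey graphs can have arbitrarily large degrees, so this does not bound $m^*$.

Our first result closes the gap in Theorem \ref{thm:MP}.

\begin{thm}\label{thm:paths}
Fix $\ell\geq3$, and let $p=\ceil{\ell/2}$ and $k=\floor{(1-1/p)r}$. Then
\[
m^*(P_\ell,r)\ \ge\ k-O\big((\log r)^3/r\big).
\]
Moreover, if $p$ divides $r$ and $r\ge 2p$, then $m^*(P_\ell,r)\le k+\frac1{k+2}$.
\end{thm}

If we allow an additive constant, then we can answer the question of R\"odl and Ruci\'nski for every tree. The answer needs a definition. Trees are assumed to have an edge. By a \textit{sequence} we mean a family $(a_i)_{i\in\mathbb Z}$ of non-negative integers, and finite sequences are padded with zeros.

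\begin{definition}
A sequence $(a_i)$ \emph{admits} a tree $T$ if there is a height function $h:V(T)\to\mathbb Z$ such that the heights of adjacent vertices differ by exactly one, and every vertex $v$ has at most $a_{h(v)}$ neighbours of height $h(v)-1$. The \emph{slope} $\sigma(T)$ is the largest mean of a periodic sequence that does not admit $T$.
\end{definition}

We will see that $\sigma(T)$ is a rational number which can be computed from $T$. For example, $\sigma(P_\ell)=1-1/\ceil{\ell/2}$, and a double star whose centres have degrees $2\le a\le b$ has slope $(a-1)/2$.

\begin{thm}\label{thm:trees}
For every tree $T$ there is a constant $C$ such that for all $r\ge2$,
\[
\sigma(T)\,r-C\ \le\ m^*(T,r)\ <\ \floor{\sigma(T)\,r}+1 .
\]
\end{thm}

The lower bound of Theorem \ref{thm:paths} is the case $d=p-1$ of the following decomposition theorem, because a tree of radius at most $d$ contains no $P_{2d+1}$.

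\begin{thm}\label{thm:radius}
For every $d\ge1$ there is a constant $C$ such that the following holds for all large $r$. Every graph $G$ with $m(G)\le\floor{\frac{dr}{d+1}}-C(\log r)^3/r$ decomposes into $r$ forests whose components have radius at most $d$.
\end{thm}

A graph of arboricity $a$ has $m(G)<a$. So Theorem \ref{thm:radius}, together with Lemma \ref{lem:upper} below for $T=P_{2d+2}$, has the following consequence.

\begin{corollary}
Fix $d\geq1$ and $D\in\{2d,2d+1\}$. For large $a$, the maximum of $\Upsilon_D(G)$ over all graphs of arboricity at most $a$ lies between $\ceil{(1+1/d)a}$ and $\ceil{(1+1/d)(a+1)}$.
\end{corollary}

Our error terms depend on the tree, so we say nothing about long paths with few colours. We also do not find exact values. We expect that for paths no error term is needed:

\begin{conj}
For all $\ell\ge3$ and $r\ge2$ we have $m^*(P_\ell,r)\ge\floor{(1-1/\ceil{\ell/2})r}$.
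\end{conj}

The proofs have four steps. Step 1 is to build sparse Ramsey graphs. As in the construction for paths in \cite{MP}, we repeatedly attach new vertices to $k$-sets of old ones. We arrange this so that, by Ramsey's Theorem, each colour is described by a single sequence. If $k>\sigma(T)r$, then one of these sequences admits $T$.

The remaining steps colour a given sparse graph. This would be easy if the graph had an acyclic orientation with outdegrees about $m(G)$, since each vertex could then react to the choices of its out-neighbours. But acyclic orientations may need twice that outdegree. Random choices cope with directed cycles, but only if the degrees are bounded. Step 2 therefore finds a set of vertices, called a layer, which can be coloured last and in which vertices of large degree have small outdegree.

Step 3 colours a layer for a general tree. We remove arcs in rounds, and each round uses one colour for each cyclic shift of an optimal periodic sequence. The Local Lemma stops working when logarithmically many arcs per vertex remain. To get down to a constant, we repeatedly trade the leftover arcs for arcs of a reserved set with smaller indegrees.

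Step 4 treats paths, where we cannot waste even one colour. A vertex that has to act before a few of its out-neighbours announces slightly less than it will finally provide. We coordinate these announcements in pairs so that the shortfalls cancel. The other vertices reserve random colours in which they are roots, an idea taken from work on star arboricity \cite{AA,AMR,HSV}.

Section \ref{sec:slope} collects the basic properties of the slope. Sections \ref{sec:upper}, \ref{sec:layer}, \ref{sec:trees} and \ref{sec:paths} carry out the four steps in order.

\section{Computing the slope}\label{sec:slope}

We first check that the slope is well defined, and that it also controls finite sequences.

\begin{lemma}\label{lem:slope}
For every tree $T$ the maximum defining $\sigma(T)$ is attained. If $(a_1,\dots,a_n)$ does not admit $T$, then $a_1+\dots+a_n\le\sigma(T)(n+e(T))$.
\end{lemma}
\begin{proof}
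Let $t=e(T)$. A height function takes at most $t+1$ values, and they are consecutive. So a sequence admits $T$ if and only if one of its windows of $t$ consecutive terms does. A sequence with a term of size at least $\Delta(T)$ admits $T$, using two heights. Hence only finitely many windows fail to admit $T$.

Form a digraph on these windows, with an arc of weight $a_{t+1}$ from $(a_1,\dots,a_t)$ to $(a_2,\dots,a_{t+1})$. It has a loop at the zero window. Periodic sequences that do not admit $T$ correspond to closed walks, and closed walks decompose into cycles. Thus $\sigma(T)$ is the largest mean weight of a cycle. Finally, if $(a_1,\dots,a_n)$ does not admit $T$, then it gives a closed walk of length $n+t$ and weight $a_1+\dots+a_n$ from the zero window.
\end{proof}

\begin{obs}\label{obs:examples}
Stars have slope $0$, and all other trees have slope at least $1/2$. A sequence admits $P_\ell$ if and only if it has a term larger than $1$ or $\ceil{\ell/2}$ consecutive ones. Thus $\sigma(P_\ell)=1-1/\ceil{\ell/2}$.
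\end{obs}
\begin{proof}
Every non-zero sequence admits every star, and $\dots,1,0,1,0,\dots$ admits only stars. If all terms are at most $1$, then no inner vertex of a path has two lower neighbours. So the path consists of a descending part followed by an ascending part, and one of them has at least $\ceil{\ell/2}$ edges. The converse is immediate.
\end{proof}

Similarly, a sequence admits the double star with centres of degrees $2\le a\le b$ exactly when it has a term of size at least $a$ or two consecutive non-zero terms. This gives the slope $(a-1)/2$.

\section{Building sparse Ramsey graphs}\label{sec:upper}

In this section we prove the upper bounds. Both constructions have the following form.

\begin{definition}
A \emph{pattern} consists of a finite list of \emph{types} $\alpha$, each with a size $|\alpha|\ge1$, and a set of \emph{links} $(\alpha,\beta,I)$. Here $\beta$ precedes $\alpha$ in the list, and $I\subseteq\{1,\dots,|\alpha|\}$ has $|\beta|$ elements. For $S\subseteq\mathbb Q$, the graph $G(S)$ has a vertex $(\alpha,X)$ for every type $\alpha$ and every $X\subseteq S$ of size $|\alpha|$. The link $(\alpha,\beta,I)$ joins each $(\alpha,X)$ to $(\beta,X_I)$, where $X_I$ consists of the $i$th smallest elements of $X$ for $i\in I$.
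\end{definition}

A colouring of the links induces a colouring of the edges of $G(S)$. These are the only colourings we need to consider:

\begin{obs}\label{obs:ramsey}
If every $r$-colouring of the links induces a monochromatic $T$ in $G(\mathbb Q)$, then $G(\{1,\dots,n\})$ is $(T,r)$-Ramsey for large $n$.
\end{obs}
\begin{proof}
There are finitely many colourings of the links, so there is an $n'$ such that each of them induces a monochromatic $T$ in $G(S)$ whenever $|S|=n'$. A colouring of $G(\{1,\dots,n\})$ gives, for each link $(\alpha,\beta,I)$, a colouring of the $|\alpha|$-subsets of $\{1,\dots,n\}$. By Ramsey's Theorem, applied once per link, all of these are constant on some set $S$ of size $n'$.
\end{proof}

Let $k\geq2$. A \textit{tower of height $n$} is a list of types $\alpha_0,\dots,\alpha_n$ such that for each $i\ge1$ there are exactly $k$ links from $\alpha_i$ to $\alpha_{i-1}$, and their sets $I$ are pairwise disjoint. If the links are coloured, then the \textit{profile} of a colour is the sequence $(a_1,\dots,a_n)$, where $a_i$ counts the links of that colour from $\alpha_i$ to $\alpha_{i-1}$.

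\begin{lemma}\label{lem:embed}
If the profile of a colour $c$ in a tower admits $T$, then $G(\mathbb Q)$ contains $T$ in colour $c$.
\end{lemma}
\begin{proof}
The \emph{cone} of a vertex is the subgraph obtained by following the links of the tower downwards from it. It is a tree, as the sets $I$ are disjoint. Let $h$ be the height function. We map each $v\in V(T)$ to a vertex of type $\alpha_{h(v)}$, adding one leaf at a time, and we maintain that the union $Y$ of the cones of the images is a tree. The first image is arbitrary.

Suppose that $v$ has image $(\alpha_i,X)$ and that $u$ is a new neighbour of $v$. If $h(u)=i-1$, we follow a link of colour $c$ that is not yet used by a lower neighbour of $v$. It exists because $v$ has at most $a_i$ lower neighbours, and $Y$ does not change. If $h(u)=i+1$, then $a_{i+1}\ge1$, so some link $(\alpha_{i+1},\alpha_i,I)$ has colour $c$. We map $u$ to $(\alpha_{i+1},X')$, where $X'_I=X$ and the other elements of $X'$ are rationals not used before. The new cone meets $Y$ exactly in the cone of $(\alpha_i,X)$, so $Y$ remains a tree.

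The resulting homomorphism from $T$ to the tree $Y$ is injective on every neighbourhood, and hence injective.
\end{proof}

\begin{lemma}\label{lem:upper}
If $k\ge2$ is an integer with $k>\sigma(T)r$, then there is a $(T,r)$-Ramsey graph of arboricity at most $k$.
\end{lemma}
\begin{proof}
Take a tower of height $n$ with $|\alpha_i|=k^i$. Directing all edges downwards gives an acyclic orientation with outdegrees at most $k$, so the arboricity is at most $k$. In any $r$-colouring of the links, some profile has sum at least $nk/r$. For large $n$ it admits $T$ by Lemma \ref{lem:slope}. Now apply Lemma \ref{lem:embed} and Observation \ref{obs:ramsey}.
\end{proof}

Taking $k=\floor{\sigma(T)r}+1$ proves the upper bound of Theorem \ref{thm:trees}. Indeed, $k\ge2$ unless $T$ is a star, and for stars the bound is trivial. The next lemma gives the upper bound of Theorem \ref{thm:paths}, since $\ell\le2p$.

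\begin{lemma}
Let $p,s\ge2$, $r=ps$ and $k=(p-1)s$. Then $m^*(P_{2p},r)\le k+\frac1{k+2}$.
\end{lemma}
\begin{proof}
Start with a tower $z_0,\dots,z_p$. Add types $y_0,\dots,y_k$ and $x$, all of size $k(k+1)|z_p|$. Give each $y_i$ exactly $k$ links to $z_p$, so that all $k(k+1)$ sets $I$ are disjoint, and link $x$ to each $y_i$. Finally, for each $i$ add new types forming a tower $y_i,y_{i,1},\dots,y_{i,p-1}$.

Direct the edges along the links. In a subgraph $H$ all outdegrees are at most $k$, except that $(x,X)$ may have outdegree $k+1$ if $H$ contains all the vertices $(y_i,X)$. These groups of $k+2$ vertices are disjoint, so $e(H)\le(k+\frac1{k+2})v(H)$.

Suppose that some $r$-colouring of the links induces no monochromatic $P_{2p}$. A tower of height $p$ has $pk=(p-1)r$ links. By Observation \ref{obs:examples} and Lemma \ref{lem:embed}, every profile in such a tower therefore consists of $p-1$ ones and one zero. Hence each position is the zero of exactly $r-k=s$ colours. Let $C_1$ and $C_2$ be the sets of colours whose zero in $z_0,\dots,z_p$ is in the first and second position, respectively.

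The tower $z_1,\dots,z_p,y_i$ shows that the colours of the links from $y_i$ to $z_p$ are exactly those outside $C_1$. The tower $z_p,y_i,y_{i,1},\dots,y_{i,p-1}$ then shows that for $c\in C_1$, every vertex of type $y_i$ starts a path of colour $c$ with $p-1$ edges through the types $y_{i,1},\dots,y_{i,p-1}$.

Suppose that the link from $x$ to $y_i$ has a colour $c\in C_2$. Then any two consecutive types among $z_2,\dots,z_p,y_i,x$ have a link of colour $c$. We climb these $p$ links twice from one vertex of type $z_2$, using new rationals each time, and obtain a $P_{2p}$. So the $k+1$ links of $x$ use only the $k$ colours outside $C_2$. Two of them, say those to $y_i$ and $y_j$, have the same colour $c$.

If $c\in C_1$, we obtain a path with $(p-1)+2+(p-1)=2p$ edges. Otherwise $y_i$ and $y_j$ have links of colour $c$ to $z_p$ with disjoint sets $I$. Then every vertex of type $z_p$ starts a path of colour $c$ with types $z_p,y_i,x,y_j,z_p$ whose last four vertices contain new rationals. Repeating this gives arbitrarily long paths. Both cases are contradictions, so Observation \ref{obs:ramsey} applies.
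\end{proof}

\section{Finding a layer}\label{sec:layer}

Both lower bounds are proved by deleting a set of vertices from a minimal counterexample. The next lemma supplies this set. It combines Hakimi's orientation argument \cite{Hakimi} with the familiar idea of peeling off vertices of small degree (see for example \cite{BE}).

\begin{lemma}\label{lem:layer}
Let $k$ be a positive integer, let $\varepsilon>0$, and let $G$ be a non-empty graph with $m(G)\le k-\varepsilon$. Then there are a non-empty set $R\subseteq V(G)$, called a \emph{layer}, and an orientation of the edges meeting $R$ such that all tails lie in $R$, all outdegrees are at most $k$, and for all $v\in R$ and all positive integers $\kappa$,
\begin{equation}\label{eq:light}
\text{if $v$ has outdegree larger than $k-\kappa$, then }\deg_G(v)<2k\kappa/\varepsilon .
\end{equation}
\end{lemma}
\begin{proof}
Let $g(v)=k-\floor{\varepsilon\deg_G(v)/(2k)}$. For a vertex set $X$, let $g(X)=\sum_{v\in X}g(v)$ and let $i(X)$ be the number of edges meeting $X$. We have
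\[
g(V(G))\ge k\,v(G)-\varepsilon\, e(G)/k\ge(k-\varepsilon)v(G)\ge i(V(G)).
\]
Let $R$ be a minimal non-empty set with $i(R)\le g(R)$. Then $i(Y)\ge g(Y)$ for every proper subset $Y$ of $R$. So for non-empty $X\subseteq R$, the number of edges that meet $R$ but not $R\setminus X$ is $i(R)-i(R\setminus X)\le g(X)$. In particular, $g\ge0$ on $R$. By Hall's Theorem we can assign each edge meeting $R$ to one of its ends in $R$ so that each $v$ receives at most $g(v)$ edges. Direct each edge away from that end. Then \eqref{eq:light} follows from the definition of $g$.
\end{proof}

We call the out-neighbours of a vertex its \textit{parents}. Inside a layer we will use the Local Lemma in the following form.

\begin{lemma}[\cite{EL}, see \cite{AS}]\label{lem:LLL}
Consider finitely many events, each determined by some of a family of independent random variables. If each event shares variables with at most $D$ others and has probability at most $1/(3(D+1))$, then with positive probability none of them occurs.
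\end{lemma}

\section{Colouring a layer - the case of general trees}\label{sec:trees}

In this section we prove the lower bound of Theorem \ref{thm:trees}. We may assume that $T$ is not a star. Fix a sequence $(a_i)$ of period $\pi$ and mean $\sigma=\sigma(T)$ that does not admit $T$. Let $A=\sigma\pi$ be its sum over one period, and let $B=\pi A$. All constants in this section depend only on $\pi$ and $A$.

\begin{definition}
Let $\theta$ be a labelling of the vertices of an oriented graph by $\mathbb Z_\pi$. A set of arcs is \emph{graded by $\theta$} if each vertex is the tail of at most $A$ of them, and $\theta(w)=\theta(v)-1$ for each of its arcs $(v,w)$.
\end{definition}

\begin{obs}\label{obs:graded}
A graded set can be coloured with $\pi$ colours without a monochromatic $T$.
\end{obs}
\begin{proof}
For each $c\in\mathbb Z_\pi$, let each vertex $v$ give colour $c$ to at most $a_{\theta(v)+c}$ of its outgoing arcs. Suppose there is a copy of $T$ in colour $c$. As $T$ is a tree, it has an integer function $h\equiv\theta+c \pmod \pi$ that drops by exactly one along each arc. The lower neighbours of $v$ are its parents in this copy, so $(a_i)$ admits $T$, a contradiction.
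\end{proof}

\begin{lemma}\label{lem:graded}
There is a constant $K$ such that for every positive integer $k$, every graph $G$ with $m(G)\le k-1$ has an orientation whose arcs split into $\floor{k/A}$ graded sets and one set with outdegrees at most $K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:trees}, assuming Lemma \ref{lem:graded}]
Let $k=\floor{\sigma(r-4K)}$. By enlarging $C$ we may assume that $k\ge1$. Let $m(G)\le k-1$. The last set in Lemma \ref{lem:graded} forms a $2K$-degenerate graph, so it splits into $2K$ forests and hence into $4K$ star forests. By Observation \ref{obs:graded} we can colour $G$ with $\pi\floor{k/A}+4K\le r$ colours without a monochromatic $T$. Thus $m^*(T,r)\ge k-1$.
\end{proof}

For the rest of the section, let $K$ be large and let $G$ be a vertex-minimal counterexample to Lemma \ref{lem:graded}. Let $R$ be a layer for $\varepsilon=1$. Then $G-R$ has the required decomposition, with labellings $\theta_1,\theta_2,\dots$. We add \textit{dummy} arcs to new vertices so that every vertex of $R$ has outdegree exactly $k$, and we call the original arcs \textit{real}. Let $W$ be the set of all vertices outside $R$. For every $i\geq1$, we define $\theta_i$ arbitrarily wherever it is still undefined on $W$.

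We begin by ranking the arcs. Arcs of small rank will be used last.

\begin{claim}\label{claim:rank}
The arcs leaving each vertex of $R$ can be given the ranks $1,\dots,k$ so that the following holds for every positive integer $\kappa$. If $w\in R$ is the tail of a real arc of rank at most $\kappa$, then $w$ is the head of at most $2\kappa^2$ arcs of rank at most $\kappa$.
\end{claim}
\begin{proof}
Consider the bipartite graph between the tails and the heads of the real arcs, and split each head $w$ into $\ceil{\deg_G(w)/k}$ vertices of degree at most $k$. By K\H{o}nig's Theorem it has a proper edge-colouring with the numbers $1,\dots,k$. At most $\kappa\ceil{\deg_G(w)/k}$ arcs entering $w$ get a number at most $\kappa$.

At each tail, give the highest ranks to the real arcs, in the order of their numbers. The rank of a real arc is then at least its number. If $w$ is the tail of a real arc of rank at most $\kappa$, then it is the tail of more than $k-\kappa$ real arcs, and $\deg_G(w)<2k\kappa$ by \eqref{eq:light}.
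\end{proof}

We remove arcs in \textit{rounds}. In round $i$ we extend $\theta_i$ to $R$ and remove exactly $A$ outgoing arcs from every vertex of $R$, in such a way that the real ones are graded by $\theta_i$. These join the $i$th graded set of $G-R$. There can be at most $\floor{k/A}$ rounds, so it suffices to continue until every vertex has at most $K$ arcs left.

Say that a vertex $v$ is \textit{served} by some of its outgoing arcs if at least $A$ of them end in vertices with label $\theta(v)-1$. By the pigeonhole principle, if $B$ arcs leaving $v$ have labelled heads, then $v$ can be labelled so that they serve it.

\begin{claim}\label{claim:step}
There is an integer constant $b$ with the following property. Let $j\ge1$, let $U\subseteq R$, and let $X$ be a set of labelled vertices disjoint from $U$. Suppose that each $v\in U$ is given $bj$ outgoing arcs of rank at most $2^j$ with heads in $U\cup X$. Then $U$ can be labelled so that each $v\in U$ is served by its given arcs.
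\end{claim}
\begin{proof}
Let $b>B$. As long as some unlabelled vertex has $B$ given arcs with labelled heads, label it so that it is served. Let $U'$ be the set of vertices that remain. Each of them has more than $bj-B$ given arcs into $U'$. These are real, so by Claim \ref{claim:rank} each vertex of $U'$ is the head of at most $2\cdot4^j$ given arcs.

Label $U'$ independently and uniformly at random. Splitting the arcs of a vertex into $A$ groups, we see that it is not served with probability at most $A(1-1/\pi)^{\floor{(bj-B)/A}}$. This event shares variables with at most $(bj+1)(2\cdot4^j+1)$ others. If $b$ is large, then Lemma \ref{lem:LLL} applies for all $j\ge1$.
\end{proof}

Let \textit{batch $j$} consist of the arcs with ranks in $(2^{j-1},2^j]$. We are in \textit{state $j$} if no arc of rank at most $2^{j-1}$ has been removed, and every vertex has fewer than $B$ arcs of rank larger than $2^j$ left.

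\begin{claim}\label{claim:state}
There is a constant $j_0$ such that if $j>j_0$ and $2^{j-1}\le k$, then we can get from state $j$ to state $j-1$.
\end{claim}
\begin{proof}
As long as every vertex of $R$ has at least $bj$ arcs of batch $j$ left, we perform a round on this batch, using Claim \ref{claim:step} with $U=R$ and $X=W$. Afterwards, call the remaining arcs of rank larger than $2^{j-1}$ \emph{old}. Some vertex has fewer than $bj+B$ old arcs. All vertices have lost equally many arcs, so this is true for every vertex. We now remove old arcs with the help of batch $j-1$, which has $2^{j-2}$ arcs at each vertex.

Let $R^*$ be the set of tails of real arcs of rank at most $2^j$, removed or not. We split $R^*$ into $R_1$ and $R_2$ so that, for $i\in\{1,2\}$, every vertex of $R^*$ has at least $2^{j-4}$ arcs of batch $j-1$ with heads outside $R_i$. For a random split, a given vertex fails with probability at most $2\exp(-2^{j-5})$ by Hoeffding's inequality. By Claim \ref{claim:rank} this event shares variables with at most $2\cdot8^j$ others. So the split exists for large $j$.

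Next we perform $bj+B$ \emph{sweeps}, each consisting of $2(2B+1)$ rounds. At the start of a sweep, every vertex of $R^*$ that has at least $B$ old arcs selects $B$ of them. The selected arcs form a $2B$-degenerate graph, so we can partition the selecting vertices into $2B+1$ classes that span no selected arc. For each class and each $i\in\{1,2\}$, let $\Pi$ be the part of the class in $R_i$, and perform the following round.
\begin{enumerate}
\item Each vertex of $R\setminus R^*$ gets an arbitrary label and removes its $A$ remaining dummy arcs of highest rank.
\item The vertices of $U=R^*\setminus\Pi$ are labelled by Claim \ref{claim:step}, with $X=W\cup(R\setminus R^*)$, using arcs of batch $j-1$ with heads outside $R_i$. Each removes $A$ arcs that serve it.
\item All arcs selected by vertices of $\Pi$ now have labelled heads. Each vertex of $\Pi$ is labelled so that its selected arcs serve it, and removes $A$ such arcs.
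\end{enumerate}
Over all sweeps a vertex removes $O(j)$ arcs, which is less than $2^{j-4}-bj$ for large $j$. So there are always enough arcs for the first two items, and no arc of rank at most $2^{j-2}$ is removed.

A vertex of $R^*$ loses an old arc in every sweep that it starts with at least $B$ old arcs, so it ends with fewer than $B$. A vertex of $R\setminus R^*$ loses all its old dummy arcs. Its real arcs have rank larger than $2^j$, so it had fewer than $B$ of them left already. Hence we are in state $j-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:graded}]
Initially we are in state $j$, where $j\ge j_0$ is minimal with $2^j\ge k$. By Claim \ref{claim:state} we reach state $j_0$, in which every vertex of $R$ has fewer than $K=2^{j_0}+B$ arcs left. Extend the unused labellings to $R$ arbitrarily and delete the dummy arcs. This shows that $G$ is not a counterexample.
\end{proof}

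\section{Colouring a layer - the case of paths}\label{sec:paths}

It remains to prove Theorem \ref{thm:radius}.

\begin{notation}
Fix $d\ge1$ and let $r$ be large in terms of $d$. Put
\[
k=\Big\lfloor\frac{dr}{d+1}\Big\rfloor,\quad s=r-k,\quad t=r-ds,\quad
\rho=\ceil{16(d+1)\log r},\quad q=18\rho,\quad \varepsilon=\frac{36d^2q^2\rho}{s}.
\]
Thus $s\ge r/(d+1)$, $s-d\le t\le s$, $k=(d-1)s+t$ and $\varepsilon=O((\log r)^3/r)$.
\end{notation}

\begin{definition}
A \emph{level function} of a vertex $v$ is a map $\lambda_v$ from the $r$ colours to $\{0,\dots,d\}$. We write $S_v^j=\{c:\lambda_v(c)\le j\}$, and call $\lambda_v$ \emph{balanced} if $|S^j_v|\ge(j+1)s$ for $0\le j<d$. A colouring of arcs is \emph{consistent} if arcs with the same tail have distinct colours, and $\lambda_v(c)>\lambda_w(c)$ for every arc $(v,w)$ of colour $c$. The \emph{level} of this arc is $\lambda_v(c)$.
\end{definition}

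In a consistent colouring each colour class is a rooted forest of depth at most $d$. So Theorem \ref{thm:radius} follows from the next lemma.

\begin{lemma}\label{lem:levels}
Every graph $G$ with $m(G)\le k-\varepsilon$ has an orientation, balanced level functions, and a consistent colouring.
\end{lemma}

Let $G$ be a vertex-minimal counterexample, let $R$ be a layer, and let $W=V(G)\setminus R$. Fix an orientation, balanced level functions and a consistent colouring of $G[W]$. By \eqref{eq:light} with $\kappa=k+1$, all vertices of $R$ have degree less than $r^3$. The level functions on $R$ need not be balanced at first, for the following reason.

\begin{obs}\label{obs:reset}
Suppose that in a consistent colouring, for each $0\le j<d$, at most $k-js$ arcs leaving $v$ have level larger than $j$. Reset $\lambda_v$ to $0$ on all colours not used by arcs leaving $v$. Then the colouring stays consistent, and $\lambda_v$ is balanced since $r-(k-js)=(j+1)s$.
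\end{obs}

Let $N=(v_1,v_2,\dots)$ be a maximal list of distinct vertices of $R$ such that each $v_i$ has more than $k-\rho$ parents in $W\cup\{v_1,\dots,v_{i-1}\}$. We call these its \textit{early} parents. By \eqref{eq:light}, the vertices of $N$ have degree less than $2k\rho/\varepsilon$.

Let $F=R\setminus N$. The \textit{early} parents of a vertex of $F$ are its parents in $W\cup N$, and there are at most $k-\rho$ of them. We bring their number to exactly $k-\rho$ by adding temporary parents to $W$, with arbitrary balanced level functions. An arc to an early parent is \textit{early}.

The vertices of $N$ will receive level functions that fall short of being balanced by exactly $q$:
\begin{equation}\label{eq:short}
|S^j_v|=(j+1)s-q\qquad\text{for }0\le j<d .
\end{equation}
To make up for this, we work with pairs. A pair $\{w,w'\}$ is \textit{good} if $|S^j_w\cup S^j_{w'}|\ge(j+1)s$ for $0\le j<d$. Every pair that meets $W$ is good.

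\begin{claim}\label{claim:pairs}
Every $v\in R$ can choose $dq$ disjoint pairs of its early parents so that each vertex of $N$ lies in at most $s/(4dq)$ chosen pairs.
\end{claim}
\begin{proof}
Let each $v$ spread a weight of $2dq$ evenly over its early parents, of which there are at least $k/2$. Each arc carries at most $4dq/k\le1$, and a vertex of $N$ receives at most $8dq\rho/\varepsilon=2s/(9dq)$. By the integrality of flows, each $v$ can choose $2dq$ distinct early parents so that each vertex of $N$ is chosen at most $\ceil{2s/(9dq)}\le s/(4dq)$ times. Pair them arbitrarily.
\end{proof}

The next claim fills the levels $1,\dots,d-1$ at a vertex and prepares level $d$.

\begin{claim}\label{claim:low}
Let $v\in R$ have $n$ early parents. Suppose that those in $N$ satisfy \eqref{eq:short}, and that the pairs chosen by $v$ are good. Let $E=\varnothing$ if $v\in N$, and let $E$ be any set of $\rho$ colours if $v\in F$. Put $f=k-n-|E|$, so that $0\le f<\rho$.

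Then we can give levels, and distinct colours outside $E$, to all but $t-f$ of the early arcs leaving $v$ so that the following hold.
\begin{enumerate}
\item[(a)] For $1\le j<d$, exactly $js-|E|$ arcs have level at most $j$, and each arc $(v,w)$ of level $j$ has its colour in $S_w^{j-1}$.
\item[(b)] For each of the $t-f$ remaining early parents $w$, let $L(w)$ be the set of colours in $S^{d-1}_w\setminus E$ not used in (a). Then $|L(w)|\ge s-q$, and $L(X)=\bigcup_{w\in X}L(w)$ satisfies $|L(X)|\ge|X|+f$ for every non-empty set $X$ of remaining parents.
\end{enumerate}
\end{claim}
\begin{proof}
Regard the colours of $E$ as used, and fill the levels $j=1,\dots,d-1$ in turn. While fewer than $js-q$ colours are used, take a new unpaired early parent $w$ and give $(v,w)$ an unused colour of $S^{j-1}_w$. There are at least $k-\rho-2dq\ge(d-1)s$ unpaired early parents, so we do not run out. Then, while fewer than $js$ colours are used, take a new chosen pair. As it is good, one of its members $w$ has an unused colour in $S^{j-1}_w$, and we give this colour to $(v,w)$. This proves (a).

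Now $(d-1)s$ colours are used and $n+|E|-(d-1)s=t-f$ early parents remain. They include $q$ untouched pairs. Each remaining parent has $|L(w)|\ge s-q$, and each untouched pair has $|L(w)\cup L(w')|\ge s$. If $|X|\le t-f-q$, then $|L(X)|\ge s-q\ge|X|+f$. Otherwise $X$ contains an untouched pair, and $|L(X)|\ge s\ge|X|+f$.
\end{proof}

We now go through $N$ in order. At $v\in N$ we apply Claim \ref{claim:low}, and let $\Omega$ be the set of the $s+t$ unused colours. Call $D\subseteq\Omega$ \textit{rich} if $|L(X)\cap D|\ge|X|+f$ for all non-empty sets $X$ of remaining parents. Thus $\Omega$ is rich. We will choose $D_v\subseteq\Omega$ of size $t+q$. We let $\lambda_v$ be $d$ on $D_v$ and $0$ on $\Omega\setminus D_v$, and give each used colour the level of its arc. Then \eqref{eq:short} holds for $v$. Part (a) of the following claim ensures that Claim \ref{claim:low} applies at every stage.

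\begin{claim}\label{claim:top}
We can choose $D_v$ to be rich and such that
\begin{enumerate}
\item[(a)] every chosen pair consisting of $v$ and an earlier vertex of $N$ is good, and
\item[(b)] $|D_u\setminus D_v|\ge\rho$ for every arc $(u,v)$ such that $u$ is an earlier vertex of $N$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\{w,v\}$ be a pair as in (a), and let $0\le j<d$. By \eqref{eq:short} there are $t+q+(d-1-j)s$ colours outside $S^j_w$. Discard those that $v$ used on the levels $j+1,\dots,d-1$. This leaves a set $Y$ of at least $t+q$ colours with $Y\setminus D_v\subseteq S^j_v\setminus S^j_w$. So (a) holds if $D_v$ omits $q$ colours of each such set $Y$. By Claim \ref{claim:pairs} there are at most $s/(4q)$ of these sets.

First we find a set $Z$ of at most $s/4$ colours that contains $q$ colours of every $Y$, and such that $\Omega\setminus Z$ is rich. We add one colour at a time, and at most $q$ for each $Y$. Suppose that $|Y\cap Z|<q$. Call a non-empty set $X$ \emph{tight} if $|L(X)\setminus Z|=|X|+f$. A tight set has size at least $s-q-s/4-f>s/2$, so any two tight sets meet. The function $|L(X)\setminus Z|-|X|$ is submodular and is at least $f$ on non-empty sets. Hence the union $X^*$ of all tight sets is tight or empty, and $|L(X^*)\setminus Z|\le t$. Since $|Y\setminus Z|>t$, some colour of $Y\setminus Z$ lies outside $L(X^*)$. Adding it to $Z$ keeps $\Omega\setminus Z$ rich.

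Next we shrink $\Omega\setminus Z$ to a rich set $D$ of size at most $t+16\rho$. Each $L(w)\setminus Z$ has at least $s/2$ colours. Form $H$ by keeping each colour of $\Omega\setminus Z$ independently with probability $4\rho/s$. By Markov's inequality, $|H|\le16\rho$ with probability at least $1/2$. By Chernoff's bound, $|H\cap L(w)|<\rho$ with probability at most $e^{-\rho/4}<1/(2s)$. So we can fix $H$ with $|H|\le16\rho$ and $|H\cap L(w)|\ge\rho>f$ for all $w$.

Take a maximum matching of the remaining parents $w$ to colours in $L(w)\setminus(Z\cup H)$, and let $D$ consist of $H$ and the matched colours. Let $X_0$ consist of the unmatched parents and all parents reachable from them by alternating paths. Then $L(X_0)\setminus Z\subseteq D$, and the parents outside $X_0$ are matched to colours outside $L(X_0)\cup H$. So for non-empty $X$, the set $L(X)\cap D$ contains $|X\setminus X_0|$ colours outside $L(X_0)\cup H$. If $X$ meets $X_0$, it also contains $|X\cap X_0|+f$ colours of $L(X_0)$. Otherwise it also contains $f$ colours of $H$. Thus $D$ is rich, and in particular $|D|\ge t$.

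Finally, let $D_v=D\cup Q$, where $Q$ is a uniformly random subset of $\Omega\setminus(Z\cup D)$ of size $t+q-|D|\le q$. There are at least $s/2$ colours to choose from. For $u$ as in (b), fix $2\rho=q-16\rho$ colours of $D_u\setminus D$. The probability that $Q$ contains $\rho$ of them is at most $4^\rho(2q/s)^\rho<r^{-3}$. As $v$ has degree less than $r^3$, some choice of $Q$ satisfies (b).
\end{proof}

All of $N$ now has level functions, and all chosen pairs are good. We finish by treating $F$ and the arcs that are still uncoloured.

\begin{proof}[Proof of Lemma \ref{lem:levels}]
For each $v\in F$, independently, let $E_v$ be a uniformly random set of $\rho$ colours. Apply Claim \ref{claim:low} with $E=E_v$. By part (b) and Hall's Theorem, the remaining early arcs $(v,w)$ can be given distinct colours from their sets $L(w)$, and we give these arcs level $d$. We do all this by a fixed rule, so the outcome depends only on $E_v$.

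Now delete the temporary parents. For $v\in F$, let $A_v$ be the set of colours that are not in $E_v$ and not on an early arc leaving $v$. For $v\in N$, let $A_v=D_v$. If $v\in R$ has $g$ parents in $F$, then $|A_v|\ge g+s/2$. Indeed, $|A_v|\ge r-\rho-(k-g)$ if $v\in F$, while $|A_v|=t+q$ and $g<\rho$ if $v\in N$.

Each $v\in R$ colours its arcs into $F$ one at a time, giving $(v,w)$ the first colour of $A_v\cap E_w$ that it has not yet used. At least $s/2$ colours of $A_v$ are unused at each step, and $E_w$ is independent of $A_v$ and of the earlier steps at $v$. So $v$ gets stuck with probability at most
\[
k\Big(1-\frac{s}{2r}\Big)^\rho\le r\,e^{-\rho/(2d+2)}\le r^{-7}.
\]
This event depends on at most $k+1\le r$ of the sets $E_w$, and each $E_w$ affects at most $r^3$ events. By Lemma \ref{lem:LLL} we can fix the sets $E_w$ so that no vertex gets stuck.

For $v\in F$, give level $1$ to its arcs into $F$. Let $\lambda_v$ map the colour of each arc leaving $v$ to the level of that arc, and all other colours to $0$. Then $\lambda_v=0$ on $E_v$, so the colouring of the arcs into $F$ is consistent.

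It remains to finish each $v\in N$. With $f$ as in Claim \ref{claim:low}, at most $f<\rho$ arcs leaving $v$ are not early. By Claim \ref{claim:top}(b) we can greedily give each arc $(v,w)$, with $w$ later in $N$, a colour of $D_v\setminus D_w$ that $v$ has not yet used. Such a colour has level $d$ at $v$ and a smaller level at $w$. At most $f$ colours of $D_v$ are now used. Since $D_v$ is rich, Hall's Theorem gives the remaining early arcs $(v,w)$ distinct unused colours from $L(w)\cap D_v$. All arcs are now coloured, and the colouring is consistent.

Let $1\le j<d$. A vertex of $N$ has $js$ arcs of level at most $j$, and so at most $k-js$ arcs of larger level. At a vertex of $F$, the arcs of level larger than $j$ are early, so there are at most $(k-\rho)-(js-\rho)=k-js$ of them. For $j=0$ the same bound holds because all outdegrees in $R$ are at most $k$. By Observation \ref{obs:reset} we can make all level functions on $R$ balanced. Hence $G$ is not a counterexample.
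\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} I. Algor and N. Alon, The star arboricity of graphs, \textit{Discrete Math.} 75 (1989), 11--22.
\bibitem{AMR} N. Alon, C. McDiarmid and B. Reed, Star arboricity, \textit{Combinatorica} 12 (1992), 375--380.
\bibitem{AS} N. Alon and J. H. Spencer, \textit{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BE} L. Barenboim and M. Elkin, Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition, \textit{Distrib. Comput.} 22 (2010), 363--379.
\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \textit{Infinite and Finite Sets}, North-Holland, 1975, 609--627.
\bibitem{Hakimi} S. L. Hakimi, On the degrees of the vertices of a directed graph, \textit{J. Franklin Inst.} 279 (1965), 290--308.
\bibitem{HSV} D. G. Harris, H.-H. Su and H. T. Vu, On the locality of Nash-Williams forest decomposition and star-forest decomposition, \textit{Proc. PODC} 2021; arXiv:2009.10761.
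\bibitem{KR} A. Kurek and A. Ruci\'nski, Two variants of the size Ramsey number, \textit{Discuss. Math. Graph Theory} 25 (2005), 141--149.
\bibitem{MerkerPostle} M. Merker and L. Postle, Bounded diameter arboricity, \textit{J. Graph Theory} 90 (2019), 629--641; arXiv:1608.05352.
\bibitem{MP} T. M\"utze and U. Peter, On globally sparse Ramsey graphs, \textit{Discrete Math.} 313 (2013), 2626--2637; arXiv:1108.1102.
\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, \textit{J. London Math. Soc.} 39 (1964), 12.
\bibitem{RR} V. R\"odl and A. Ruci\'nski, Lower bounds on probability thresholds for Ramsey properties, in \textit{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1, J\'anos Bolyai Math. Soc., 1993, 317--346.
\end{thebibliography}

\end{document}
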